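\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mc}{mc}

\title[The $k$-error linear complexity]{Computing the $k$-error linear complexity is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear complexity of a periodic sequence is the rank of its Hankel
matrix, and it is easy to compute. For the $k$-error linear complexity
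of Stamp and Martin, efficient algorithms are known only for special
periods. We show that computing it is NP-hard over every finite field,
even within a factor $N^{1/2-\varepsilon}$, where $N$ is the period.
Periods of the form $\ell^am^b$ suffice, for any two distinct primes
$\ell$ and $m$, and for these periods the exponent $1/2$ is best
possible. On the other hand, we give a polynomial-time algorithm for
the periods $n\ell^v$, for every fixed integer $n$ and prime $\ell$.
As applications of the reduction, we prove hardness for finite
sequences, under randomized reductions, and for periods that are
products of two primes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Hankel determinants and linear complexity}

Let $\F$ be a finite field with $q$ elements and characteristic $p$.
It is fixed throughout the paper. The shift operator $T$ acts on a
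sequence $u=(u_i)_{i\ge0}$ over $\F$ by $(Tu)_i=u_{i+1}$. If $u$ is
annihilated by a nonzero polynomial in $T$, then the monic polynomial
of least degree with this property is the {\it minimal polynomial} of
$u$, and its degree $L(u)$ is the {\it linear complexity} of $u$.

By Kronecker's theorem, $L(u)$ is the rank of the Hankel matrix
$(u_{i+j})_{i,j\ge0}$, and also the largest order of a non-vanishing
Hankel determinant of $u$. When $u$ has period $N$, we identify it
with the polynomial $u(x)=u_0+u_1x+\cdots+u_{N-1}x^{N-1}$, and then
\begin{equation}\label{eq:gcd}
L(u)=N-\deg\gcd\bigl(u(x),\,x^N-1\bigr).
\end{equation}
We refer to \cite[Chapter 8]{LN} for the theory of linear recurring
sequences. The linear complexity can be found in polynomial time by
the Berlekamp--Massey algorithm \cite{Berlekamp, Massey}, or from the
continued fraction of the generating function \cite{Mills}.

\subsection{The $k$-error linear complexity}

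A keystream of large linear complexity is still insecure if it differs
in few places from a sequence of small linear complexity. This led
Ding, Xiao and Shan \cite{DXS} to their stability theory of stream
ciphers, and Stamp and Martin \cite{SM} to the following definition.
We write $\wt$ for the number of nonzero entries of a vector, of a
matrix, or of one period of a sequence.

\begin{Definition}\label{def:klc}
Let $s$ be a sequence of period $N$, and let $k\ge0$. The
{\it $k$-error linear complexity} of $s$ is
\[
L_k(s)=\min\{L(u):\ u\text{ has period }N,\ \wt(s-u)\le k\}.
\]
\end{Definition}

As usual, $N$ is given together with $s$ and need not be the least
period. In matrix terms, $L_k(s)$ is the least rank that can be
reached by changing at most $k$ cyclic antidiagonals of
$(s_{i+j})_{0\le i,j<N}$, each of them remaining constant.

Stamp and Martin \cite{SM} computed $L_k(s)$ for binary sequences of
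period $2^v$ by extending the algorithm of Games and Chan \cite{GC}.
Lauder and Paterson \cite{LP} obtained the values for all $k$ at once;
see also S\u{a}l\u{a}gean \cite{Salagean}. Kaida, Uehara and Imamura
\cite{KUI} treated the periods $p^v$ in characteristic $p$. There are
algorithms for a few other periods under a primitive root hypothesis,
for instance for $2\ell^v$ when $q$ and $\ell$ are odd primes and $q$
is a primitive root modulo $\ell^2$ \cite{ZX}. Meidl reduced the
ordinary linear complexity of binary sequences of period $n2^v$ to the
Games--Chan algorithm \cite{Meidl08}, and gave a $k$-error algorithm
for the sequences annihilated by $(T^2+T+1)^{2^v}$ \cite{Meidl09}.

Whether there is an efficient algorithm for an arbitrary period has
remained open; see, for example, the introduction of \cite{SW}.
Heuristics that give upper bounds were developed by Alecu and
S\u{a}l\u{a}gean, both for finite sequences \cite{AS07} and for
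periodic ones \cite{AS08}. We know of no earlier hardness result.

\subsection{Overview of the results}

We prove that there is no such algorithm unless
$\mathrm P=\mathrm{NP}$, and we identify the feature of the period
that is responsible. The problem is NP-hard as soon as two distinct
primes may divide the period to arbitrary powers
(Theorem~\ref{th:hard}). In that case we also determine the best
possible exponent of approximation (Theorem~\ref{th:approx}). If only
one prime has an unbounded exponent, the problem can be solved in
polynomial time (Theorem~\ref{th:easy}). This covers the periods
listed above and requires no primitive root hypothesis.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the statements and an outline of the
proofs. In Section~\ref{sec:GB} we construct sparse hard instances of
the Gale--Berlekamp problem over $\F$. Theorems~\ref{th:hard}
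and~\ref{th:approx} are proved in Section~\ref{sec:hard}, and
Theorem~\ref{th:easy} in Section~\ref{sec:easy}. The two applications
follow in Sections~\ref{sec:finite} and~\ref{sec:primes}.
Section~\ref{sec:remarks} compares our methods with earlier ones and
lists the cases that we do not settle.

\section{Main results}\label{sec:main}

\subsection{Periodic sequences}

The input of an algorithm is a full period $(s_0,\ldots,s_{N-1})$, so
that polynomial time means time $N^{O(1)}$. The {\it decision problem}
asks, given $s$ and integers $k$ and $B$, whether $L_k(s)\le B$. To
{\it approximate $L_k(s)$ within a factor} $\gamma$ is to compute a
number between $L_k(s)$ and $\gamma L_k(s)$. For an integer $n\ge1$
and a finite set $\Sigma$ of primes, put
\[
\cN(n,\Sigma)=\Bigl\{\,n\prod_{\ell\in\Sigma}\ell^{v_\ell}:\ v_\ell\ge0\Bigr\}.
\]
The characteristic $p$ may divide $n$ and may belong to $\Sigma$.

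\begin{Theorem}\label{th:hard}
Fix distinct primes $\ell$ and $m$, an integer $n\ge1$, and
$0<\varepsilon\le1/4$. Given an integer $k$ and a sequence $s$ of
period $N\in\cN(n,\{\ell,m\})$, with $N>(\ell+m)^4$, it is NP-hard to
distinguish between the following two cases:
\begin{itemize}
\item[(a)] $L_k(s)\le(\ell+m)\sqrt N$;
\item[(b)] $L_{k+N^{1-\varepsilon}}(s)>N^{1-\varepsilon}$.
\end{itemize}
It is also NP-hard to approximate $L_k(s)$ within a factor
$N^{1/2-\varepsilon}$ for these periods.
\end{Theorem}

The reduction is deterministic. The exponent $1/2$ cannot be
increased unless $\mathrm P=\mathrm{NP}$.

\begin{Theorem}\label{th:approx}
Fix $\ell$, $m$ and $n$ as above. For $N\in\cN(n,\{\ell,m\})$, one can
approximate $L_k(s)$ within a factor $O(\sqrt N)$ in polynomial time.
\end{Theorem}

With a single varying prime, the exact value can be computed.

\begin{Theorem}\label{th:easy}
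Fix an integer $n\ge1$ and a prime $\ell$. There is a polynomial-time
algorithm which, given a sequence $s$ of period $N=n\ell^v$, computes
$L_k(s)$ and a sequence attaining it, for all $0\le k\le N$.
\end{Theorem}

The decision problem lies in NP, since a sequence $u$ can be checked
by \eqref{eq:gcd}. Theorems~\ref{th:hard} and~\ref{th:easy} therefore
give a dichotomy.

\begin{Corollary}\label{cor:dich}
The decision problem restricted to the periods in $\cN(n,\Sigma)$ is
in $\mathrm P$ if $|\Sigma|\le1$, and is NP-complete if
$|\Sigma|\ge2$.
\end{Corollary}

For binary sequences, for instance, the periods $3\cdot2^v$ and $7^v$
are tractable, whereas the periods $2^a3^b$ and $3^a5^b$ are hard.

\subsection{Applications}

For a finite sequence $s=(s_0,\ldots,s_{M-1})$, let
$L_k^{\mathrm{fin}}(s)$ be the least value of $L(u)$ over all linear
recurring sequences $u$ such that $u_i\ne s_i$ for at most $k$ indices
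$i<M$. No period is imposed on $u$. The case $k=0$ is the problem
solved by the Berlekamp--Massey algorithm.

\begin{Theorem}\label{th:finite}
Deciding whether $L_k^{\mathrm{fin}}(s)\le B$ is NP-hard under
randomized polynomial-time reductions. The reduction always maps a
positive instance to a positive instance, and maps a negative instance
to a negative instance with probability at least $2/3$.
\end{Theorem}

Our second application shows that large prime powers in the period are
not needed for hardness.

\begin{Theorem}\label{th:primes}
The decision problem is NP-complete for the periods that are products
of two distinct primes.
\end{Theorem}

\subsection{Outline of the proofs}

Call a matrix {\it additive} if its entries have the form $a(x)+b(y)$.
For a matrix $g$ over $\F$, put
\[
\delta(g)=\min\{\wt(g-c):\ c\text{ is additive}\}.
\]
Computing $\delta(g)$ is the {\it Gale--Berlekamp problem}. Roth and
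Viswanathan \cite{RV} proved that it is NP-hard over $\F_2$.

If $P$ and $Q$ are coprime, the Chinese remainder theorem identifies
the $P\times Q$ matrices with the sequences of period $PQ$, as in the
theory of cyclic product codes \cite{BW}. An additive matrix becomes
the sum of a sequence of period $P$ and a sequence of period $Q$, and
has linear complexity at most $P+Q-1$.

The difficulty is that Definition~\ref{def:klc} bounds only the order
of the recurrence, so that all other recurrences of small order have
to be excluded. For Theorem~\ref{th:hard} we show that every sequence
whose linear complexity is somewhat smaller than $N$ is additive on
each coset of a small subgroup of $\Z/N\Z$. We then put a copy of one
hard matrix on every coset. For Theorem~\ref{th:finite} we add a
random additive matrix, which forces the recurrence. This step needs
the hard matrix to be sparse.

For Theorem~\ref{th:easy} we go through all divisors of $x^N-1$. Each
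of them defines a cyclic code. In this code, a residue class modulo
$\ell^j$ shares only a bounded number of dimensions with the remaining
coordinates, and so a nearest codeword can be found by dynamic
programming.

\section{The Gale--Berlekamp problem over a finite field}\label{sec:GB}

For a graph $\Gamma$, let $\mc(\Gamma)$ be the largest number of edges
between a set of vertices and its complement. Deciding whether
$\mc(\Gamma)\ge K$ is NP-complete \cite{GJS}. We always assume that
$K$ is at least $1$ and at most the number of edges.

\begin{Proposition}\label{prop:GB}
From $(\Gamma,K)$ one can compute in polynomial time a positive
integer $\nu$, bounded by a polynomial in the size of $\Gamma$, with
the following property. Given any $P,Q\ge100\nu$, one can construct,
in time polynomial in $PQ$, a $P\times Q$ matrix $g$ over $\F$ and an
integer $k_0$ such that
\begin{equation}\label{eq:sparse}
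0\le k_0\le\wt(g)\le\nu(P+Q),
\end{equation}
and such that $\delta(g)\le k_0$ if and only if $\mc(\Gamma)\ge K$.
\end{Proposition}

The use of character matrices in the construction is adapted from the
use of Hadamard matrices in \cite{RV}.

\subsection{The construction}

Let $(\kappa,r)=(2,2)$ if $p=2$, and $(\kappa,r)=(1,3)$ if $p$ is odd.
In both cases $\kappa(r-1)=2$. Let $V$ be the vertex set of $\Gamma$,
and let $E$ be the set of arcs obtained by orienting each edge in both
directions. Let $t=r^d$ be the least power of $r$ with
$t\ge(12|V||E|)^2$, and put
\[
I=V\times(\Z/r\Z)^d,\qquad J=E\times(\Z/r\Z)^d,\qquad\nu=|I|+|J|.
\]
Since $|V|,|E|\ge2$, we have $\nu\le|V||E|t$. We label $|I|$ of the
$P$ rows by $I$, and $|J|$ of the $Q$ columns by $J$. The remaining
rows and columns are called {\it ordinary}.

For $x=(i,\xi)\in I$ and $y=(e,\eta)\in J$, define
\[
g(x,y)=\begin{cases}
0,&\text{if $i$ is the tail of $e$},\\
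1,&\text{if $i$ is the head of $e$},\\
0,&\text{if $i$ is not on $e$ and $\xi\cdot\eta=0$},\\
1,&\text{if $i$ is not on $e$ and $\xi\cdot\eta\ne0$}.
\end{cases}
\]
To each of these entries we attach three integers,
\begin{equation}\label{eq:coef}
(\lambda_{xy},\mu_{xy},W_{xy})=\begin{cases}
(-1,\,-1,\,2),&\text{if }g(x,y)=0,\\
(1,\,\kappa-1,\,-\kappa),&\text{if }g(x,y)=1.
\end{cases}
\end{equation}

In a row $x\in I$, we fill the ordinary columns with $o_x$ entries $1$
and $z_x$ entries $0$. In a column $y\in J$, we fill the ordinary rows
with $o_y$ entries $-1$ and $z_y$ entries $0$. These numbers are
chosen so that
\begin{equation}\label{eq:bias}
\begin{aligned}
\Bigl|o_x-z_x+\sum_{y\in J}\lambda_{xy}\Bigr|&\le1,\\
\Bigl|o_y-z_y+\sum_{x\in I}\mu_{xy}+(2-\kappa)t\Bigr|&\le1.
\end{aligned}
\end{equation}
This is possible, because the quantities to be compensated have
absolute value at most $\nu$, and there are at least $99\nu$ ordinary
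rows and at least $99\nu$ ordinary columns. Finally, $g(x,y)=0$ when
both $x$ and $y$ are ordinary. Clearly $\wt(g)\le\nu(P+Q)$.

\subsection{The nearest additive matrices}

Let $\alpha\in\{0,1\}^I$ and $\beta\in\{0,1\}^J$, extended by zero to
the ordinary rows and columns. We denote by $c_{\alpha,\beta}$ the
additive matrix with entries $\alpha_x-\beta_y\in\F$.

\begin{Lemma}\label{lem:binary}
Every additive matrix $c$ with $\wt(g-c)=\delta(g)$ is of the form
$c_{\alpha,\beta}$.
\end{Lemma}

\begin{proof}
The zero matrix is additive, so $\delta(g)\le\wt(g)$ and
\[
\wt(c)\le2\wt(g)\le2\nu(P+Q)\le PQ/25.
\]
Some row of $c$ thus has weight at most $Q/25$. Write
$c(x,y)=a(x)+b(y)$ with $a=0$ on that row. Then $\wt(b)\le Q/25$.
Every row with $a(x)\ne0$ has weight at least $24Q/25$, and hence
$\wt(a)\le P/24$.

By the minimality of $\wt(g-c)$, the element $a(x)$ is a most frequent
value of the function $y\mapsto g(x,y)-b(y)$. At least $9Q/10$ columns
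are ordinary and satisfy $b(y)=0$. On these columns the function is
$0$ if $x$ is ordinary, and takes its values in $\{0,1\}$ if $x\in I$.
Therefore $a(x)=0$ in the first case, and $a(x)\in\{0,1\}$ in the
second.

Likewise, at least $9P/10$ rows are ordinary and satisfy $a(x)=0$. It
follows that $b(y)=0$ for ordinary $y$, and $b(y)\in\{0,-1\}$ for
$y\in J$.
\end{proof}

Let $\bar\alpha_i\in[0,1]$ be the mean of the $t$ numbers
$\alpha_{(i,\xi)}$, and let $\bar\beta_e$ be the mean of the $t$
numbers $\beta_{(e,\eta)}$. Writing $e=(i,j)$ for the arc with tail
$i$ and head $j$, put
\[
\Phi(\bar\alpha,\bar\beta)=\sum_{e=(i,j)\in E}
\bar\beta_e\,\bigl(2\bar\alpha_i-\kappa\bar\alpha_j-2+\kappa\bigr).
\]

\begin{Lemma}\label{lem:gain}
For all $\alpha$ and $\beta$, we have
\[
\bigl|\wt(g)-\wt(g-c_{\alpha,\beta})-t^2\Phi(\bar\alpha,\bar\beta)\bigr|\le t^2/4.
\]
\end{Lemma}

\begin{proof}
The difference $\wt(g)-\wt(g-c_{\alpha,\beta})$ is the change in the
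number of agreements with $g$ when the zero matrix is replaced by
$c_{\alpha,\beta}$. An entry $(x,y)\in I\times J$ contributes
\[
\lambda_{xy}\alpha_x+\mu_{xy}\beta_y+W_{xy}\alpha_x\beta_y.
\]
This follows from \eqref{eq:coef} by checking the four values of
$(\alpha_x,\beta_y)$, and noting that $-1=1$ in $\F$ exactly when
$\kappa=2$. The rest of the row $x\in I$ contributes
$(o_x-z_x)\alpha_x$, and the rest of the column $y\in J$ contributes
$(o_y-z_y)\beta_y$. By \eqref{eq:bias}, the total differs by at most
$\nu$ from
\begin{equation}\label{eq:bilinear}
\sum_{x\in I,\,y\in J}W_{xy}\alpha_x\beta_y-(2-\kappa)t\sum_{y\in J}\beta_y.
\end{equation}

Split $W$ into $t\times t$ blocks indexed by $(i,e)\in V\times E$. The
block is constant and equal to $2$ if $i$ is the tail of $e$, and to
$-\kappa$ if $i$ is its head. These blocks, together with the second
sum in \eqref{eq:bilinear}, give exactly
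$t^2\Phi(\bar\alpha,\bar\beta)$.

Let $\omega$ be a complex primitive $r$-th root of unity. Since
$\kappa(r-1)=2$, every other block has the entries
\[
\kappa\sum_{h=1}^{r-1}\omega^{h\,\xi\cdot\eta}.
\]
Each matrix $(\omega^{h\,\xi\cdot\eta})_{\xi,\eta}$ has orthogonal
rows of length $\sqrt t$, and thus has operator norm $\sqrt t$. The
block therefore contributes at most $2t^{3/2}$ in absolute value. The
total error is at most
\[
2|V||E|t^{3/2}+\nu\le3|V||E|t^{3/2}\le t^2/4.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:GB}}

The function $\Phi$ is affine in each variable. Its maximum on the
unit cube is thus attained at a point with coordinates in $\{0,1\}$,
and every such point comes from a pair $(\alpha,\beta)$. For
$\bar\alpha_i,\bar\alpha_j\in\{0,1\}$, the coefficient of
$\bar\beta_e$ equals $\kappa$ if $(\bar\alpha_i,\bar\alpha_j)=(1,0)$,
and is at most $0$ otherwise. Hence $\max\Phi=\kappa\mc(\Gamma)$.
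Lemmas~\ref{lem:binary} and~\ref{lem:gain} give
\[
\bigl|\wt(g)-\delta(g)-\kappa t^2\mc(\Gamma)\bigr|\le t^2/4.
\]
Put
\[
k_0=\wt(g)-\kappa Kt^2+\lfloor t^2/2\rfloor.
\]
If $\mc(\Gamma)\ge K$, then $\delta(g)\le k_0$. If
$\mc(\Gamma)\le K-1$, then
\[
\delta(g)\ge\wt(g)-\kappa Kt^2+3t^2/4>k_0.
\]
Since $K\ge1$, we have $k_0\le\wt(g)$. Finally, \eqref{eq:bias} gives
$o_x\ge\nu$ for every $x\in I$, so that
$\wt(g)\ge|I||J|\ge|E|t^2\ge\kappa Kt^2$ and $k_0\ge0$. \qed

\section{Proofs of Theorems~\ref{th:hard} and~\ref{th:approx}}\label{sec:hard}

\subsection{Orders of polynomials}

Let $\ell$ be a prime, let $v_\ell$ be the $\ell$-adic valuation, and
let $q_1>1$ be an integer with $\ell^2\mid q_1-1$. The binomial
theorem gives $v_\ell(q_1^j-1)=v_\ell(q_1-1)+v_\ell(j)$ for $j\ge1$.
Consequently, if $\ell^2\mid q_1-1$ for every prime factor $\ell$ of
$d$, then
\begin{equation}\label{eq:order}
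\text{the order of $q_1$ modulo $d$ is }\ d/\gcd(d,q_1-1).
\end{equation}

The {\it order} of a polynomial with nonzero constant term is the
least $d\ge1$ such that the polynomial divides $x^d-1$. It divides
$x^N-1$ if and only if its order divides $N$. The {\it $\Sigma$-part}
of an integer is its largest divisor with all prime factors in
$\Sigma$.

\begin{Lemma}\label{lem:order}
For every finite set $\Sigma$ of primes there is an integer
$C_\Sigma\ge1$ with the following property. If $f\ne x$ is monic and
irreducible over $\F$, and $e\ge1$, then the $\Sigma$-part of the
order of $f^e$ is at most $C_\Sigma\deg(f^e)$.
\end{Lemma}

\begin{proof}
Let $d$ be the multiplicative order of a root of $f$. Then $p\nmid d$,
and $\deg f$ is the order of $q$ modulo $d$. The order of $f^e$ is
$dp^\tau$, where $p^\tau$ is the least power of $p$ with $p^\tau\ge e$
\cite[Theorem 3.8]{LN}. In particular $p^\tau<pe$.

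Choose a power $q_1>1$ of $q$ with $\ell^2\mid q_1-1$ for every
$\ell\in\Sigma\setminus\{p\}$, and let $d'$ be the $\Sigma$-part of
$d$. The order of $q$ modulo $d$ is at least the order of $q_1$ modulo
$d'$. By \eqref{eq:order}, this gives $\deg f\ge d'/q_1$. We may take
$C_\Sigma=pq_1$.
\end{proof}

\subsection{Additivity on small cosets}

In the rest of this section, $\ell$ and $m$ are distinct primes and
$C=C_{\{\ell,m\}}$. For a period $N$, let $P$ and $Q$ be the largest
powers of $\ell$ and of $m$ that divide $N$. Let $P_0\mid P$ and
$Q_0\mid Q$.

\begin{Lemma}\label{lem:local}
Let $u$ have period $N$, and suppose that $L(u)\le PQ/(CP_0Q_0)$.
Then, for every $i$, the $P_0\times Q_0$ matrix
\[
\bigl(u_{i+xN/P_0+yN/Q_0}\bigr)_{0\le x<P_0,\ 0\le y<Q_0}
\]
is additive.
\end{Lemma}

\begin{proof}
Let $f^e$ be one of the pairwise coprime prime-power factors of the
minimal polynomial of $u$, and let $d$ be its order. Then $d\mid N$.
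Suppose that $d$ divides neither $N/P_0$ nor $N/Q_0$. Then its
$\ell$-part exceeds $P/P_0$, and its $m$-part exceeds $Q/Q_0$. By
Lemma~\ref{lem:order},
\[
\frac{PQ}{P_0Q_0}<C\deg(f^e)\le C\,L(u),
\]
contrary to the hypothesis. Thus every such $f^e$ divides
$x^{N/P_0}-1$ or $x^{N/Q_0}-1$, and so
\[
(T^{N/P_0}-1)(T^{N/Q_0}-1)\,u=0.
\]
This says that the difference of two consecutive rows of the matrix is
a constant row. Hence the matrix is additive.
\end{proof}

For $i\ge0$, define
\[
X(i)=\Bigl\lfloor\frac{i\bmod P}{P/P_0}\Bigr\rfloor,\qquad
Y(i)=\Bigl\lfloor\frac{i\bmod Q}{Q/Q_0}\Bigr\rfloor.
\]

\begin{Proposition}\label{prop:blowup}
Let $g$ be a $P_0\times Q_0$ matrix, with rows and columns numbered
from $0$. Let $s$ be the sequence of period $N$ given by
$s_i=g(X(i),Y(i))$, and put $R=N/(P_0Q_0)$.
\begin{itemize}
\item[(i)] There is a sequence $u$ of period $N$ with $L(u)\le P+Q$
and $\wt(s-u)=R\,\delta(g)$.
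\item[(ii)] Every sequence $u$ of period $N$ with
$L(u)\le PQ/(CP_0Q_0)$ satisfies $\wt(s-u)\ge R\,\delta(g)$.
\end{itemize}
\end{Proposition}

\begin{proof}
The elements $N/P_0$ and $N/Q_0$ generate a subgroup of $\Z/N\Z$ of
order $P_0Q_0$, which has $R$ cosets. Consider the coset formed by the
elements $j=i+xN/P_0+yN/Q_0$. Since $P\mid N/Q_0$ and $Q\mid N/P_0$,
we have
\begin{align*}
X(j)&\equiv X(i)+x\,(N/P)\pmod{P_0},\\
Y(j)&\equiv Y(i)+y\,(N/Q)\pmod{Q_0}.
\end{align*}
Here $N/P$ is prime to $P_0$, and $N/Q$ is prime to $Q_0$. The
restriction of $s$ to the coset is therefore the matrix $g$, with its
rows and its columns permuted. By Lemma~\ref{lem:local}, a sequence
$u$ as in (ii) differs from $s$ in at least $\delta(g)$ places on each
coset. This proves (ii).

For (i), let $a(x)+b(y)$ be an additive matrix nearest to $g$, and put
$u_i=a(X(i))+b(Y(i))$. This is the sum of a sequence of period $P$ and
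a sequence of period $Q$. It differs from $s$ in exactly $\delta(g)$
places on each coset.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hard}}

Given $(\Gamma,K)$, compute $\nu$ by Proposition~\ref{prop:GB}. Let
$P_0$ and $Q_0$ be the least powers of $\ell$ and of $m$ that are at
least $100\nu$, and construct the corresponding $P_0\times Q_0$ matrix
$g$ and the integer $k_0$. Put
\[
Z=(CnP_0Q_0)^{\lceil1/\varepsilon\rceil},
\]
and let $P$ and $Q$ be the least powers of $\ell$ and of $m$ that are
at least $Z$. Let $n'$ be the largest divisor of $n$ prime to
$\ell m$, and put $N=n'PQ$. Since $P,Q\ge n$, we have
$N\in\cN(n,\{\ell,m\})$. Moreover, $N$ is polynomial in the size of
$\Gamma$, and
\begin{equation}\label{eq:Nlarge}
N^{\varepsilon}>Z^{\varepsilon}\ge CnP_0Q_0>\ell+m.
\end{equation}
In particular $N>(\ell+m)^4$. Take $s$ and $R$ as in
Proposition~\ref{prop:blowup}, and put $k=Rk_0$.

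\medskip
\noindent\textbf{Case 1.} Suppose that $\mc(\Gamma)\ge K$. Then
$\delta(g)\le k_0$, and Proposition~\ref{prop:blowup}(i) gives
\[
L_k(s)\le P+Q\le(\ell+m)Z\le(\ell+m)\sqrt N.
\]

\medskip
\noindent\textbf{Case 2.} Suppose that $\mc(\Gamma)<K$, so that
$\delta(g)\ge k_0+1$. Let $u$ have period $N$ and satisfy
$L(u)\le N^{1-\varepsilon}$. By \eqref{eq:Nlarge}, we have
$N^{1-\varepsilon}<PQ/(CP_0Q_0)\le R$.
Proposition~\ref{prop:blowup}(ii) then gives
\[
\wt(s-u)\ge R(k_0+1)=k+R>k+N^{1-\varepsilon}.
\]
Hence (b) holds.

\medskip
This proves the first assertion. For the second, apply the
construction with $\varepsilon/2$ in place of $\varepsilon$. The ratio
of the bounds in (b) and (a) is then $N^{1/2-\varepsilon/2}/(\ell+m)$,
which exceeds $N^{1/2-\varepsilon}$ by \eqref{eq:Nlarge}. \qed

\subsection{Proof of Theorem~\ref{th:approx}}

If $\wt(s)\le k$, then $L_k(s)=0$, and we output $0$. Otherwise we
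output the least divisor $d$ of $N$ such that some sequence $u$ of
period $d$ differs from $s$ in at most $k$ of the first $N$ places.
This is easy to test: the best $u$ takes, on each residue class modulo
$d$, a most frequent value of $s$. Clearly $L_k(s)\le d$.

Now let $u$ attain $L=L_k(s)\ge1$. Its least period is the least
common multiple of the orders of the prime-power factors of its
minimal polynomial. By Lemma~\ref{lem:order}, the $\ell$-part and the
$m$-part of this period are at most $CL$. The remaining part divides
$n$. Therefore
\[
d\le\min\{N,\ nC^2L^2\}\le C\sqrt{nN}\,L.
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{th:easy}}\label{sec:easy}

Let $N=n\ell^v$. We may assume that $\ell\nmid n$. The constants in
this section depend only on $\F$, $n$ and $\ell$.

\subsection{The divisors of $x^N-1$}

\begin{Lemma}\label{lem:count}
The polynomial $x^N-1$ has $N^{O(1)}$ monic divisors over $\F$.
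\end{Lemma}

\begin{proof}
If $\ell=p$, then $x^N-1=(x^n-1)^{p^v}$ has at most $(N+1)^n$ monic
divisors. Let $\ell\ne p$ and $0\le i\le v$. At most $n\ell^i$
distinct roots of $x^N-1$ have an order with $\ell$-part $\ell^i$. By
Lemma~\ref{lem:order}, each of them has degree at least
$\ell^i/C_{\{\ell\}}$ over $\F$. Thus $x^N-1$ has at most
$C_{\{\ell\}}n(v+1)$ distinct irreducible factors. Each has
multiplicity at most $n$, and $v\le\log_2N$.
\end{proof}

The next lemma says that, at every scale $\ell^j$, a divisor of
$x^N-1$ is nearly a polynomial in $x^{\ell^j}$.

\begin{Lemma}\label{lem:scale}
There is an integer $h\ge1$, independent of $v$, with the following
property. For every monic divisor $\chi$ of $x^N-1$ and every
$0\le j\le v$, there is a monic polynomial $\psi$ over $\F$ such that
\[
\psi(x^{\ell^j})\ \bigm|\ \chi(x)\ \bigm|\ \psi(x^{\ell^j})\,(x^{h\ell^j}-1).
\]
\end{Lemma}

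\begin{proof}
\textbf{Case 1.} Suppose that $\ell=p$. Write $\chi=\prod_ff^{e_f}$,
where $f$ runs over the monic irreducible factors of $x^n-1$, and
write $e_f=p^ja_f+b_f$ with $0\le b_f<p^j$. Then $\prod_ff^{p^ja_f}$
is a polynomial in $x^{p^j}$, and $\prod_ff^{b_f}$ divides
$(x^n-1)^{p^j}=x^{np^j}-1$. We may take $h=n$.

\medskip
\noindent\textbf{Case 2.} Suppose that $\ell\ne p$. Write $n=n_0p^e$
with $p\nmid n_0$. Choose a power $q_1>1$ of $q$ with
$q_1\equiv1\pmod{n_0\ell^2}$, and put $c=v_\ell(q_1-1)$. Factor
$\chi=\chi_1\chi_2$ over $\F$, where $\chi_1$ collects, with their
multiplicities, the roots whose order is divisible by $\ell^{c+j}$.

The roots of $\chi_2$ have order dividing $n_0\ell^{c+j}$ and
multiplicity at most $p^e$. Hence $\chi_2$ divides
$x^{n\ell^{c+j}}-1$.

Let $\zeta$ be a root of $\chi_1$, and let $\ell^i$ be the $\ell$-part
of its order, so that $i\ge c+j$. By \eqref{eq:order}, the order of
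$q_1$ modulo $n_0\ell^i$ is $\ell^{i-c}$. The powers of $q_1$ therefore
run through all the residues modulo $n_0\ell^i$ that are congruent to
$1$ modulo $n_0\ell^c$. In particular, for every integer $a$, the
element
\[
\zeta^{1+an_0\ell^{i-j}}=\zeta\cdot\bigl(\zeta^{n_0\ell^{i-j}}\bigr)^a
\]
is conjugate to $\zeta$ over $\F$. Now $\zeta^{n_0\ell^{i-j}}$ has
order $\ell^j$. Thus the multiset of roots of $\chi_1$ is stable under
multiplication by the $\ell^j$-th roots of unity, and $\chi_1$ is a
polynomial in $x^{\ell^j}$. We may take $h=n\ell^c$.
\end{proof}

\subsection{Cyclic codes and the tree of residue classes}

For a monic divisor $\chi$ of $x^N-1$, consider the cyclic code
\[
\cC=\cC_\chi=\{u\in\F^N:\ \chi(x)\mid u(x)\}.
\]
For $A\subseteq\Z/N\Z$, let $\cC(A)\subseteq\F^A$ consist of the
restrictions to $A$ of all codewords. Let $\cC^0(A)\subseteq\cC(A)$
consist of the restrictions of the codewords that vanish outside $A$.

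\begin{Lemma}\label{lem:width}
If $A$ is a residue class modulo $\ell^j$, with $0\le j\le v$, then
$\dim\cC(A)-\dim\cC^0(A)\le h$.
\end{Lemma}

\begin{proof}
Put $y=x^{\ell^j}$ and $N'=N/\ell^j$, and write
\[
u(x)=\sum_{0\le a<\ell^j}x^aU_a(y),\qquad\deg U_a<N'.
\]
The coefficients of $U_a$ form the restriction of $u$ to the class of
$a$. Take $\psi$ from Lemma~\ref{lem:scale}.

If $u\in\cC$, then $\psi(y)$ divides $u(x)$. The powers $x^a$ with
$0\le a<\ell^j$ form a basis of $\F[x]$ over $\F[y]$, so $\psi$ divides
every $U_a$. Hence $\dim\cC(A)\le N'-\deg\psi$.

Conversely, if $\deg U<N'$ and $\psi(y)(y^h-1)$ divides $U(y)$, then
$x^aU(y)$ is a codeword supported on the class of $a$. Hence
$\dim\cC^0(A)\ge N'-\deg\psi-h$.
\end{proof}

We now apply the usual dynamic programming on a tree realization of a
linear code \cite{Forney, Kashyap}. We include the argument.

\begin{Proposition}\label{prop:decode}
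Given $\chi$ and $s\in\F^N$, one can find a word of $\cC_\chi$ nearest
to $s$ in polynomial time.
\end{Proposition}

\begin{proof}
The residue classes modulo $\ell^j$, for $0\le j\le v$, form a rooted
tree with fewer than $2N$ nodes. For every node $A$ and every coset
$\sigma\in\cC(A)/\cC^0(A)$, we compute an element $w_A(\sigma)$ of
$\sigma$ nearest to $s|_A$. By Lemma~\ref{lem:width}, there are at most
$q^h$ cosets at each node. Bases of $\cC(A)$ and $\cC^0(A)$ are found
by linear algebra.

A leaf has $n$ elements, and we examine all $q^n$ vectors. Let $A$ be
a node with children $A_1,\ldots,A_\ell$. Then
\[
\bigoplus_i\cC^0(A_i)\subseteq\cC^0(A)\subseteq\cC(A)
\subseteq\bigoplus_i\cC(A_i).
\]
Every coset $\sigma$ at $A$ is therefore a union of products
$\sigma_1\times\cdots\times\sigma_\ell$ of cosets at the children. In
such a product, an element nearest to $s|_A$ is
\[
\bigl(w_{A_1}(\sigma_1),\ldots,w_{A_\ell}(\sigma_\ell)\bigr).
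\]
There are at most $q^{h\ell}$ vectors of this form. We discard those
that are not in $\cC(A)$, sort the others into cosets of $\cC^0(A)$,
and keep a nearest vector in each coset.

At the root there is only one coset, namely $\cC$.
\end{proof}

\subsection{Completion of the proof}

By \eqref{eq:gcd}, we have
\[
L_k(s)=\min\{N-\deg\chi:\ \wt(s-u)\le k\text{ for some }u\in\cC_\chi\},
\]
where $\chi$ runs over the monic divisors of $x^N-1$. Since $\F$ is
fixed, Berlekamp's algorithm \cite{Berlekamp} factors $x^N-1$ in
deterministic polynomial time. We list the divisors, which are
polynomial in number by Lemma~\ref{lem:count}, and apply
Proposition~\ref{prop:decode} to each of them. This gives $L_k(s)$ and
an optimal sequence for every $k$. \qed

\section{Application: finite sequences}\label{sec:finite}

In this section we prove Theorem~\ref{th:finite}. The competing
sequences need not have period $N$, so Lemma~\ref{lem:local} does not
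apply. We use the sparsity \eqref{eq:sparse} instead.

Recall that a linear recurring sequence $u$ is, in a unique way, a
finite sum of {\it primary components}, one for each monic irreducible
factor of its minimal polynomial, each annihilated by a power of that
factor. For a squarefree polynomial $f$, let $\pi_f(u)$ be the sum of
the components belonging to the factors of $f$. The map $\pi_f$ is
linear. The component $\pi_x(u)$ is supported on the first $e$ terms,
where $e$ is the multiplicity of $x$ in the minimal polynomial. The
sequence $u^\flat=u-\pi_x(u)$ is periodic. We shall use the following
fact twice:
\begin{equation}\label{eq:zeros}
\text{if $L(u)\le j$ and $u$ has $j$ consecutive zeros, then $u^\flat=0$.}
\end{equation}
Indeed, $u$ then vanishes from some point on.

\subsection{The reduction}

Fix two distinct primes $\ell$ and $m$ different from $p$. Given
$(\Gamma,K)$, compute $\nu$ and put $Z=C_0\nu^4$, where $C_0\ge100$ is
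a sufficiently large integer constant. The implied constants below do
not depend on $C_0$. Let $P$ and $Q$ be the least powers of $\ell$ and
of $m$ that are at least $Z$, and put
\[
N=PQ,\qquad B=P+Q-1,\qquad D=\lceil\sqrt Z\rceil,\qquad M=DN.
\]
The polynomial $G=\lcm(x^P-1,\,x^Q-1)$ is squarefree of degree $B$.
Identify the $P\times Q$ matrices with the sequences of period $N$ by
means of $i\mapsto(i\bmod P,\ i\bmod Q)$. The additive matrices then
form the kernel $\mathcal A$ of $G(T)$.

Construct $g$ and $k_0$ by Proposition~\ref{prop:GB}, and choose
$z\in\mathcal A$ uniformly at random. The reduction outputs
\[
s=(g_i+z_i)_{0\le i<M},\qquad k=Dk_0,\qquad\text{and }B.
\]
If $\mc(\Gamma)\ge K$, let $c\in\mathcal A$ be nearest to $g$. The
sequence $c+z$ shows that $L_k^{\mathrm{fin}}(s)\le B$, for every
choice of $z$.

\subsection{Forcing the recurrence}

Put $\rho=4\nu B/N$, so that $\rho=O(\nu/Z)$. Call a linear recurring
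sequence $w$ {\it light} if $L(w)\le2B$ and at most $\rho M$ of its
first $M$ terms are nonzero.

\begin{Lemma}\label{lem:random}
With probability at least $2/3$, the sequence $z$ has the following
property: $\pi_f(z+w)\ne0$ for every light sequence $w$ and every
monic divisor $f$ of $G$ with $\deg f\ge D$.
\end{Lemma}

\begin{proof}
The interval $[0,M)$ contains at least $M/(8B)$ disjoint blocks of
length $4B$. A light sequence $w$ has at most $8B\rho=O(\nu)$ nonzero
terms on one of them. By \eqref{eq:zeros}, applied to the difference
of two light sequences, the position and the contents of this block
determine $w^\flat$. Hence there are at most $M(4Bq)^{O(\nu)}$
possibilities for $w^\flat$. By Lemma~\ref{lem:count}, applied to
$x^P-1$ and $x^Q-1$, there are $N^{O(1)}$ possibilities for $f$.

Since $x\nmid f$, we have $\pi_f(w)=\pi_f(w^\flat)$. The sequence
$\pi_f(z)$ is uniformly distributed in a space of dimension $\deg f$.
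For fixed $w^\flat$ and $f$, the equation $\pi_f(z+w)=0$ therefore has
probability at most $q^{-D}$. Since $\nu\le Z^{1/4}$, the total
probability of failure is at most
\[
\exp\bigl(O(Z^{1/4}\log Z)\bigr)\,q^{-\sqrt Z}.
\]
This is less than $1/3$ when $C_0$ is large enough.
\end{proof}

\begin{Lemma}\label{lem:forced}
Let $z$ have the property of Lemma~\ref{lem:random}. Suppose that
$L(u)\le B$ and that $u$ differs from $s$ in at most $k$ of the first
$M$ places. Then $u^\flat\in\mathcal A$, and $u$ differs from
$u^\flat$ in fewer than $D$ places.
\end{Lemma}

\begin{proof}
Put $w=u-z$. Then $L(w)\le2B$. By \eqref{eq:sparse}, the number of
nonzero terms of $w$ on $[0,M)$ is at most
\[
k+D\wt(g)\le2D\nu(P+Q)\le\rho M.
\]
Thus $w$ is light.

Let $\theta$ be the minimal polynomial of $u$, and put
\[
G_1=\gcd(\theta,G),\qquad f=G/G_1,\qquad\theta_1=\theta/G_1.
\]
As $G$ is squarefree, $f$ is prime to $\theta$. Hence
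$\pi_f(z+w)=\pi_f(u)=0$, and so $\deg f<D$. It follows that
\[
\deg\theta_1\le B-\deg G_1=\deg f<D.
\]
Since $x\nmid G_1$, the multiplicity of $x$ in $\theta$ is less than
$D$. This proves the second assertion.

Let $H$ be either $x^N-1$ or $(x^P-1)(x^Q-1)$. It is a multiple of
$G$, has at most four nonzero coefficients, and has degree at most
$N\le M/2$. The sequence
\[
H(T)u=H(T)w
\]
is annihilated by $\theta_1(T)$, and has at most $4\rho M$ nonzero
terms on $[0,M-N)$. This interval contains at least $M/(4D)$ disjoint
blocks of length $D$. We have $\rho D=O(Z^{-1/4})$, so $16\rho D<1$
when $C_0$ is large enough. Then $H(T)u$ vanishes on one of the
blocks, and \eqref{eq:zeros} gives $H(T)u^\flat=0$.

Since $x^N-1$ is squarefree, the greatest common divisor of the two
choices of $H$ is $G$. Therefore $G(T)u^\flat=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}

The positive instances were treated above. Suppose that
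$\mc(\Gamma)<K$ and that $z$ has the property of
Lemma~\ref{lem:random}. If $L_k^{\mathrm{fin}}(s)\le B$, then there is
a sequence $u$ as in Lemma~\ref{lem:forced}, and $u^\flat-z$ is
additive. Hence $u^\flat$ differs from $s$ in at least
$\delta(g)\ge k_0+1$ places in each of the $D$ periods. The number of
places in which $u$ differs from $s$ is then greater than
$D(k_0+1)-D=k$, a contradiction. \qed

\section{Application: products of two primes}\label{sec:primes}

We use the following theorem of Fouvry \cite{Fouvry}: there is a
constant $c>0$ such that, for all large $Z$, at least $cZ/\log Z$
primes $P\le Z$ have the property that $P-1$ has a prime factor
$r_P>P^{2/3}$.

\begin{Lemma}\label{lem:primes}
For all large $Z$, there are distinct primes $P,Q\in[Z^{9/10},Z]$,
different from $p$, such that the order of $q$ modulo $PQ$ exceeds
$P+Q$.
\end{Lemma}

\begin{proof}
Among the primes given by Fouvry's theorem, discard those smaller than
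$Z^{9/10}$, and those for which $r_P$ does not divide the order of $q$
modulo $P$. A prime of the second kind divides $q^j-1$ for some
$j\le Z^{1/3}$. The integer $q^j-1$ has $O(j)$ prime factors, so there
are $O(Z^{2/3})$ such primes. Thus at least $cZ/(2\log Z)$ primes
remain.

For these primes $r_P>Z^{3/5}$, so each value of $r_P$ occurs at most
$Z^{2/5}$ times. We can therefore choose $P$ and $Q$ with
$r_P\ne r_Q$. The order of $q$ modulo $PQ$ is a multiple of $r_Pr_Q$,
and $r_Pr_Q>Z^{6/5}>P+Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:primes}]
Given $(\Gamma,K)$, put $Z=C_0(100\nu)^2$ with a large constant $C_0$.
Find primes $P$ and $Q$ as in Lemma~\ref{lem:primes} by exhaustive
search, and construct $g$ and $k_0$ by Proposition~\ref{prop:GB}.
Regard $g$ as a sequence of period $PQ$.

Let $u$ have period $PQ$ and satisfy $L(u)\le P+Q$. A primitive
$PQ$-th root of unity has degree greater than $P+Q$ over $\F$, so it is
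not a root of the minimal polynomial of $u$. That polynomial is
squarefree, and hence divides $\lcm(x^P-1,\,x^Q-1)$. Thus $u$ is
additive. Conversely, every additive $u$ satisfies $L(u)\le P+Q$.
Therefore $L_{k_0}(g)\le P+Q$ if and only if $\delta(g)\le k_0$, that
is, if and only if $\mc(\Gamma)\ge K$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{The theorem of Roth and Viswanathan}
The NP-hardness of the binary Gale--Berlekamp problem is the main
result of \cite{RV}. The idea of replacing the entries of a matrix by
large blocks, with Hadamard blocks where no interaction is wanted, is
also used there. Proposition~\ref{prop:GB} adds three features that we
need: the field is arbitrary, the dimensions can be prescribed, and
the matrix is supported on few rows and columns.

Karpinski and Schudy \cite{KS} showed that, over $\F_2$, the number
$\delta(g)$ can be approximated within any fixed factor greater than
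$1$ in polynomial time. Our reduction therefore says nothing about
algorithms that are allowed to exceed $k$ by a constant factor.

\subsection*{The Stamp--Martin algorithm}
The algorithm of \cite{SM} folds the period repeatedly and keeps one
cost for each residue class modulo $2^j$. Lauder and Paterson
\cite{LP} related this computation to the decoding of cyclic codes of
length $2^v$. It corresponds to the case $h=1$ of
Lemma~\ref{lem:width}. The dynamic programming of
Proposition~\ref{prop:decode} is standard \cite{Forney, Kashyap}. What
makes it applicable to every period $n\ell^v$ is the uniform bound of
Lemma~\ref{lem:scale}. We have not optimized the running time. Its
exponent depends on $\F$, $n$ and $\ell$, and the earlier algorithms
are faster in the cases that they cover.

\subsection*{Remaining questions}
For finite sequences, Comer, Kaltofen and Pernet \cite{CKP} gave a
version of the Berlekamp--Massey algorithm that corrects errors when
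they are rare enough to leave long blocks untouched.
Theorem~\ref{th:finite} rules out a polynomial-time algorithm for an
arbitrary number of errors, unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. We do not have a deterministic
reduction in this case. An explicit sequence $z$ with the property of
Lemma~\ref{lem:random} would provide one.

For periodic sequences, we do not know whether the problem remains
NP-hard when the period is prime, nor whether the factor
$N^{1/2-\varepsilon}$ can be improved when the period is unrestricted.

\begin{thebibliography}{99}

\bibitem{AS07}
A. Alecu and A. S\u{a}l\u{a}gean, Modified Berlekamp--Massey algorithm
for approximating the $k$-error linear complexity of binary sequences,
in {\it Cryptography and Coding}, Lecture Notes in Comput. Sci. 4887,
Springer, 2007.

\bibitem{AS08}
A. Alecu and A. S\u{a}l\u{a}gean, An approximation algorithm for
computing the $k$-error linear complexity of sequences using the
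discrete Fourier transform, in {\it Proc. IEEE International Symposium
on Information Theory}, 2008.

\bibitem{Berlekamp}
E. R. Berlekamp, {\it Algebraic Coding Theory}, McGraw-Hill, 1968.

\bibitem{BW}
H. O. Burton and E. J. Weldon, Cyclic product codes, {\it IEEE Trans.
Inform. Theory} 11 (1965), 433--439.

\bibitem{CKP}
M. T. Comer, E. L. Kaltofen and C. Pernet, Sparse polynomial
interpolation and Berlekamp/Massey algorithms that correct outlier
errors in input values, in {\it Proc. ISSAC 2012}, ACM, 138--145.

\bibitem{DXS}
C. Ding, G. Xiao and W. Shan, {\it The Stability Theory of Stream
Ciphers}, Lecture Notes in Comput. Sci. 561, Springer, 1991.

\bibitem{Forney}
G. D. Forney, Codes on graphs: constraint complexity of cycle-free
realizations of linear codes, {\it IEEE Trans. Inform. Theory} 49
(2003), 1597--1610.

\bibitem{Fouvry}
\'E. Fouvry, Th\'eor\`eme de Brun--Titchmarsh; application au
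th\'eor\`eme de Fermat, {\it Invent. Math.} 79 (1985), 383--407.

\bibitem{GC}
R. A. Games and A. H. Chan, A fast algorithm for determining the
complexity of a binary sequence with period $2^n$, {\it IEEE Trans.
Inform. Theory} 29 (1983), 144--146.

\bibitem{GJS}
M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified
NP-complete graph problems, {\it Theoret. Comput. Sci.} 1 (1976),
237--267.

\bibitem{KUI}
T. Kaida, S. Uehara and K. Imamura, An algorithm for the $k$-error
linear complexity of sequences over $GF(p^m)$ with period $p^n$, $p$ a
prime, {\it Inform. and Comput.} 151 (1999), 134--147.

\bibitem{KS}
M. Karpinski and W. Schudy, Linear time approximation schemes for the
Gale--Berlekamp game and related minimization problems, in {\it Proc.
STOC 2009}; arXiv:0811.3244.

\bibitem{Kashyap}
N. Kashyap, On minimal tree realizations of linear codes, {\it IEEE
Trans. Inform. Theory} 55 (2009), 3501--3519.

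\bibitem{LP}
A. G. B. Lauder and K. G. Paterson, Computing the error linear
complexity spectrum of a binary sequence of period $2^n$, {\it IEEE
Trans. Inform. Theory} 49 (2003), 273--280.

\bibitem{LN}
R. Lidl and H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge
University Press, 1997.

\bibitem{Massey}
J. L. Massey, Shift-register synthesis and BCH decoding, {\it IEEE
Trans. Inform. Theory} 15 (1969), 122--127.

\bibitem{Meidl08}
W. Meidl, Reducing the calculation of the linear complexity of
$u2^v$-periodic binary sequences to Games--Chan algorithm, {\it Des.
Codes Cryptogr.} 46 (2008), 57--65.

\bibitem{Meidl09}
W. Meidl, How to determine linear complexity and $k$-error linear
complexity in some classes of linear recurring sequences, {\it
Cryptogr. Commun.} 1 (2009), 117--133.

\bibitem{Mills}
W. H. Mills, Continued fractions and linear recurrences, {\it Math.
Comp.} 29 (1975), 173--180.

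\bibitem{RV}
R. M. Roth and K. Viswanathan, On the hardness of decoding the
Gale--Berlekamp code, {\it IEEE Trans. Inform. Theory} 54 (2008),
1050--1060.

\bibitem{Salagean}
A. S\u{a}l\u{a}gean, On the computation of the linear complexity and
the $k$-error linear complexity of binary sequences with period a
power of two, {\it IEEE Trans. Inform. Theory} 51 (2005), 1145--1150.

\bibitem{SM}
M. Stamp and C. F. Martin, An algorithm for the $k$-error linear
complexity of binary sequences with period $2^n$, {\it IEEE Trans.
Inform. Theory} 39 (1993), 1398--1401.

\bibitem{SW}
M. Su and Q. Wang, On the stability of periodic binary sequences with
zone restriction, arXiv:1903.11968.

\bibitem{ZX}
J. Zhou and X. Xu, An algorithm for the $k$-error linear complexity of
a sequence with period $2p^n$ over $GF(q)$, arXiv:cs/0512039.

\end{thebibliography}

\end{document}
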